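# A Short Proof That Generalized Sorting Takes Near-Linearly Many Comparisons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khanna, Putterman and Song proved that generalized sorting on any $n$-vertex graph can be done with $O(n\log^4 n)$ expected comparisons. We give a short, self-contained proof. A three-step procedure guesses most edge directions correctly, a majority vote amplifies it, and a known repair step removes the remaining errors. The analysis needs no concentration inequality. It gives $O(n\log^3 n)$ expected comparisons in expected polynomial time.

## 1. Introduction

We are given a graph $G=(V,E)$ on $n\ge 2$ vertices, which carry a hidden total order $\prec$. Querying an edge reveals which endpoint is smaller, and no other pairs can be compared. We are promised that vertices consecutive in $\prec$ are adjacent in $G$. The task is to find $\prec$.

### Previous results

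Huang, Kannan and Khanna [HKK] gave an algorithm with $\tilde O(n^{3/2})$ queries. Kuszmaul and Narayanan [KN] obtained $\tilde O(\sqrt{n|E|})$, and Behnezhad and Ferrante [BF] obtained $\tilde O(n^{4/3})$.

Khanna, Putterman and Song [KPS, Theorem 1.1] proved that $O(n\log^4 n)$ expected queries suffice. Mumey [M] matched this bound in polynomial time. Daliri and Mackey [DM] reached the optimal $O(n\log n)$ with a much more elaborate algorithm, which as presented enumerates exponentially many candidate orders.

Both [KPS] and [DM] first predict the edge directions. They then apply the algorithm of Lu, Ren, Sun and Zhang [LRSZ], which repairs a prediction with $w$ errors using $O(n\log n+w)$ queries.

### What is new

We give a simpler proof of the theorem of [KPS], in a slightly stronger form.

**Theorem.** *There is a randomized algorithm that, for every graph $G$ and every hidden order satisfying the promise, recovers the order using $O(n\log^3 n)$ queries in expectation. Its output is always correct, and its expected running time is polynomial.*

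The core routines of [KPS] and [DM] work with *predicted* neighborhoods. They therefore need a prediction that is already fairly accurate, and they must flag or mark the vertices where it fails. We work only with neighbors that a query has *confirmed* to be smaller. The resulting routine (Lemma 1) assumes nothing about the number or location of the errors, so a standard majority vote can amplify it.

| In [KPS] | Here |
|---|---|
| A coarse predictor, analyzed over all $n!$ orders | Not needed |
| Flagged vertices (Chernoff bounds), marked vertices, and bounds on the edges they remove | Not needed |
| An exchangeability lemma about "late" neighbors | A greedy scan and one use of transitivity |
| A search over all orders of a sample, validated on a second sample (Hoeffding bound) | Any topological order and one union bound |
| Phases of repeated passes, with postponed edges | A majority vote and one recurrence |

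The bound is weaker than the optimal one in [DM]. It improves by a factor of $\log n$ the best polynomial-time bound we know of, that of [M]. We know [M] only through the account in [DM], so our comparison of proofs is with [KPS] and [DM].

### Borrowed ideas

From [KPS] we take the splitting of high-degree vertices, the querying of all edges at sampled errors, and the labeling of a vertex by its first sampled neighbor. Greedy selection of neighborhoods appears in [DM, §3.2], where it is credited to [M, Lemma 3]. It is in the spirit of Kleitman and Winston [KW]. Comparing labels with those of sampled neighbors also appears in [DM].

Our union bound is the Occam's razor argument [BEHW]. The voting scheme is the martingale boosting of Long and Servedio [LS], and [DM] use a related routing of edges between layers. Section 4 is the argument of [LRSZ], included so that the proof relies on no outside result.

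### Terminology

An *arc* is an ordered pair $(u,v)$ with $\{u,v\}\in E$. Its *tail* is $u$ and its *head* is $v$. It is *true* if $u\prec v$ and *false* otherwise, and one query tells which. The hidden order is fixed throughout, and every call to a procedure uses fresh randomness.

## 2. A weak classifier

**Lemma 1.** *Let $D$ be any set of $m$ arcs, of which an unknown number $w$ are false. With $O(n\log n)$ expected queries, we can accept or reject each arc of $D$ so that, in expectation,*

* *at most $m/16$ true arcs are rejected, and*
* *at most $(w+n)/16$ false arcs are accepted.*

The tail of a false arc into $v$ lies above the tails of all true arcs into $v$. We will find vertex labels that roughly reflect this and are specified by only $O((n^2/m)\log n)$ bits. That many random examples suffice to learn the labels, and each example costs $O(m/n)$ queries.

**Proof.** If $m\le 32n$, query every arc. Otherwise put
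$$p=\frac{32n}{m},\qquad t=\frac1{32p},\qquad k=\Big\lceil \frac nt\Big\rceil .$$
Since $m\le n^2$, we have $n/t=1024\,n^2/m\ge1024$. Thus $k\ge 1024$ and $k=O(n^2/m)$.

For each vertex, split the arcs of $D$ entering it into as few groups of size at most $\lceil m/n\rceil$ as possible. Call these groups *stars*. There are at most $n$ full stars and at most one other star per vertex, so at most $2n$ in all. For a star $S$, let $N(S)$ be the set of tails of its **true** arcs.

A list of stars $L=(S_1,\dots,S_\ell)$ *covers* the vertices in $N(S_1)\cup\dots\cup N(S_\ell)$. It gives each vertex $u$ the label
$$x_L(u)=\min\{i: u\in N(S_i)\},$$
with $x_L(u)=\infty$ if $u$ is not covered.

**The procedure.**

1. Perform $s=256k\lceil\ln n\rceil$ independent trials. In a trial, draw uniformly with replacement from $D$ together with $n$ blanks, querying each arc drawn, until a false arc or a blank appears. If it is a false arc, *open* its star by querying all the arcs in that star.

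2. Take any linear order of $V$ consistent with the answers. Scan the opened stars in this order of their heads, breaking ties arbitrarily. Starting from the empty list $L$, append $S$ whenever more than $t$ vertices of $N(S)$ are not yet covered.

3. Sample each arc of $D$ independently with probability $p$, and query the sampled arcs. Accept $(u,v)$ if and only if its star contains a sampled true arc $(u',v)$ with $x_L(u')\ge x_L(u)$.

The labels are known to the algorithm, because $L$ contains only opened stars.

**Cost.** A trial makes $(m+n)/(w+n)\le m/n+1$ draws in expectation and opens at most one star. So Step 1 costs $O(sm/n)=O(n\log n)$ expected queries. Step 3 costs $pm=32n$ in expectation.

**True arcs.** Fix $L$, and sort the true arcs of a star by nonincreasing label of their tails. The first one sampled in Step 3 is accepted, and so are all later ones. The expected number rejected is therefore at most $\sum_{j\ge1}(1-p)^j\le 1/p$. Summing over the stars gives at most $2n/p=m/16$.

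**False arcs.** Say that a list $L$ *exposes* a false arc $(u,v)$ in a star $S$ if at most $t$ vertices $u'\in N(S)$ have $x_L(u')\ge x_L(u)$. Step 3 accepts an exposed arc with probability at most $pt=1/32$.

*Claim. The list built in Step 2 has at most $k$ stars, and it exposes every false arc of every opened star.*

Each appended star covers more than $t$ new vertices, which gives the length bound. Now let $(u,v)$ be a false arc of an opened star $S$, and consider the moment just after $S$ is scanned. Whether or not $S$ was appended, at most $t$ vertices of $N(S)$ are uncovered.

The vertex $u$ is also uncovered at this moment. Otherwise $u\in N(S')$ for some opened star $S'$, with head $v'$, scanned no later than $S$. The answers would then include $v\prec u$ and $u\prec v'$, contradicting the order of the scan.

So every vertex covered by this moment has a smaller final label than $u$. This proves the claim.

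Call a list *bad* if it fails to expose more than $(w+n)/64$ of the false arcs. With $D$, its stars and $\prec$ fixed, this is a property of the list alone and does not depend on the trials.

Each trial ends at a uniformly random one of the $w+n$ false arcs and blanks. Hence a fixed bad list exposes all the false arcs that end trials with probability at most
$$(1-1/64)^s\le e^{-s/64}\le n^{-4k}.$$
There are at most $(2n+1)^k\le n^{3k}$ lists of at most $k$ stars. By the claim and a union bound, the list built in Step 2 is bad with probability at most $n^{-k}\le 1/64$.

The expected number of unexposed false arcs is therefore at most $(w+n)/64+w/64$. In expectation, at most $w/32$ exposed false arcs are accepted. The total is at most $(w+n)/16$. ∎

One more query makes the guarantee symmetric. A verdict is *wrong* if it rejects a true arc or accepts a false one.

**Corollary 2.** *With $O(n\log n)$ expected queries, we can give verdicts on any nonempty set $D$ of arcs so that the following holds. If $C$ is either the set of true arcs or the set of false arcs of $D$, then the expected number of wrong verdicts on $C$ is at most $(|C|+n)/8$.*

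**Proof.** Query one uniformly random arc of $D$. If it is true, apply Lemma 1 to $D$. If it is false, apply Lemma 1 to the reversed arcs and flip all the verdicts.

Let $m=|D|$. With probability $|C|/m$ the queried arc lies in $C$, and then $C$ plays the role of the true arcs in Lemma 1. Otherwise $C$ plays the role of the false arcs. So the expected number of wrong verdicts on $C$ is at most
$$\frac{|C|}{m}\cdot\frac m{16}+\frac{|C|+n}{16}\le\frac{|C|+n}{8}. \qquad ∎$$

## 3. A majority vote

**Lemma 3.** *With $O(n\log^3 n)$ expected queries, we can orient all edges of $G$ so that the expected number of false arcs is $O(n\log n)$.*

**Proof.** Orient the edges arbitrarily and let $K=\lceil 2\log_2 n\rceil$. Perform $2K$ rounds. In each round, group the arcs by the number of times they have been accepted so far, and apply Corollary 2 to each nonempty group. At the end, keep the arcs accepted more than $K$ times and reverse the others. There are $O(\log^2 n)$ calls to Corollary 2, which gives the query bound.

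Let $M(r,j)$ be the expected number of arcs with at least $j$ wrong verdicts after $r$ rounds. For $j\ge1$, the arcs with exactly $j-1$ wrong verdicts are the false arcs accepted $j-1$ times and the true arcs accepted $r-j+1$ times. These are all the false arcs of one group and all the true arcs of one group. Applying Corollary 2 to both sets, conditionally on the first $r$ rounds, gives
$$M(r+1,j)\le M(r,j)+\frac{M(r,j-1)-M(r,j)+2n}{8}\le\frac{7M(r,j)+M(r,j-1)}8+n .$$
Also $M(r,0)\le n^2$, and $M(0,j)=0$ for $j\ge1$. Since $(7+9)/8=2$, induction on $r$ yields
$$M(r,j)\le n^2\,2^r\,9^{-j}+rn .$$

An edge ends up wrongly oriented only if at least $K$ of its $2K$ verdicts were wrong. The expected number of such edges is
$$M(2K,K)\le n^2(4/9)^K+2Kn\le 1+2Kn. \qquad ∎$$

## 4. Repair

This is the only step that uses the promise.

**Lemma 4** ([LRSZ]). *Given an orientation $P$ of $G$ with an unknown number $w$ of false arcs, we can recover $\prec$ with $O(n\log n+w)$ expected queries.*

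**Proof.** Let $I(v)=\{u:(u,v)\in P\}$ and $T(v)=\{u\in I(v):u\prec v\}$. Starting from $A=\emptyset$, we grow a set $A\subseteq V$ such that we know the truth of every arc of $P$ with head in $A$. In particular, we know the direction of every edge of $G[A]$. Once $A=V$, the promise determines $\prec$. Answers are stored, so no edge is queried twice.

Call a pair $(a,b)$, possibly with $a=b$, *linked* if $a,b\in A$ and an increasing path in $G[A]$ leads from one to the other. Call $v\notin A$ *ready* if all pairs in $T(v)^2$ are linked. The $\prec$-least vertex outside $A$ is always ready, because the vertices below it lie in $A$ and form an increasing path.

At the start, fix a uniformly random ordering of $I(v)^2$ for each $v$. To *test* $v$, go through the pairs $(a,b)$ in this order:

* If the pair is linked, or if $(a,v)$ or $(b,v)$ is already known to be false, skip it.
* Otherwise query $(a,v)$ and $(b,v)$. If both are true, stop. The pair is a *witness* that $v$ is not ready.

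If no witness is found, then the vertices of $I(v)$ whose arcs are not known to be false are pairwise linked. So $v$ is ready, and we know the order of these vertices. A binary search for $v$ among them settles all arcs of $P$ into $v$ with $O(\log n)$ queries.

The algorithm tests the vertices outside $A$ in a fixed order, settles the first ready one, adds it to $A$, and repeats.

The binary searches cost $O(n\log n)$ in total. A queried pair that is not a witness reveals a new false arc, so such pairs cost at most $2w$ queries. It remains to count the distinct witnesses, each of which costs at most two queries.

Readiness depends only on $A$, $P$ and $\prec$. Hence the sequence of sets $A$ does not depend on the random orderings, and each pair becomes linked at a fixed step and stays linked. A witness for $v$ is the first currently unlinked pair of $T(v)^2$ in the random ordering. It therefore becomes linked strictly later than all earlier pairs of $T(v)^2$. By symmetry, the $j$th pair of $T(v)^2$ has this property with probability at most $1/j$. So the expected number of distinct witnesses for $v$ is at most $\sum_{j\le n^2}1/j=O(\log n)$. ∎

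**Proof of the Theorem.** Apply Lemma 4 to the orientation from Lemma 3. The output is always $\prec$, and the expected number of queries is
$$O(n\log^3 n)+O(n\log n+\mathbb E[w])=O(n\log^3 n).$$
The computation consists of sampling, topological sorting, scanning lists and testing reachability, so it takes expected polynomial time. ∎

## References

[BEHW] A. Blumer, A. Ehrenfeucht, D. Haussler and M. K. Warmuth. Occam's razor. *Information Processing Letters* 24 (1987), 377–380.

[BF] S. Behnezhad and S. Ferrante. Generalized sorting via four-cycles. arXiv:2611.06745, 2026.

[DM] M. Daliri and L. Mackey. Optimal generalized sorting. arXiv:2612.06291, 2026.

[HKK] Z. Huang, S. Kannan and S. Khanna. Algorithms for the generalized sorting problem. *FOCS 2011*, 738–747.

[KN] W. Kuszmaul and S. Narayanan. Stochastic and worst-case generalized sorting revisited. *FOCS 2021*. arXiv:2111.07222.

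[KPS] S. Khanna, A. Putterman and J. Song. A near-optimal generalized sorting algorithm. arXiv preprint, November 2026.

[KW] D. J. Kleitman and K. J. Winston. On the number of graphs without 4-cycles. *Discrete Mathematics* 41 (1982), 167–172.

[LRSZ] P. Lu, X. Ren, E. Sun and Y. Zhang. Generalized sorting with predictions. *SOSA 2021*. arXiv:2011.00172.

[LS] P. M. Long and R. A. Servedio. Martingale boosting. *COLT 2005*, 79–94.

[M] Mumey, 2026. Theorem 1 and Lemma 3, as cited in [DM, §1 and §3.2].
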